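# A short proof of the high energy asymptotics of scattering data for the multidimensional relativistic Newton equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a particle move according to
$$
\dot p=F(\xi),\qquad F=-\nabla V,\qquad p=\frac{\dot\xi}{\sqrt{1-|\dot\xi|^2/c^2}},\qquad \xi(t)\in\mathbb R^d, \tag{$*$}
$$
where $V$ is a short range potential of class $C^2$. Jollivet found the high energy asymptotics of both components of the scattering map for $(*)$, with explicit bounds for the remainders. We give a short proof of this theorem, including the bounds. Conservation of energy, used at every instant, removes the square root from $(*)$ and expresses both components exactly as integrals of $F$ and $V$ along the trajectory. A single a priori estimate then lets us replace the trajectory by a straight line. The proof also shows that two of the three thresholds on the speed, and one of the remainder terms, can be omitted.

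## 1. Introduction

We study the relativistic Newton equation
$$
\dot p=F(\xi),\qquad F=-\nabla V,\qquad p=\frac{\dot\xi}{\sqrt{1-|\dot\xi|^2/c^2}}, \tag{1.1}
$$
for the position $\xi(t)\in\mathbb R^d$ of a particle of unit mass, where $c$ is the speed of light. Throughout the paper
$$
V\in C^2(\mathbb R^d,\mathbb R),\qquad |\partial^jV(w)|\le\beta_{|j|}(1+|w|)^{-(\alpha+|j|)}\quad (w\in\mathbb R^d,\ |j|\le2), \tag{1.2}
$$
with $\alpha>1$ and $\beta_0,\beta_1,\beta_2>0$. Solutions of (1.1) conserve the energy
$$
E=c^2\sqrt{1+|p|^2/c^2}+V(\xi)=\frac{c^2}{\sqrt{1-|\dot\xi|^2/c^2}}+V(\xi). \tag{1.3}
$$

Given $v_-,x_-\in\mathbb R^d$ with $0<|v_-|<c$, exactly one solution $\xi\in C^2(\mathbb R,\mathbb R^d)$ of (1.1) satisfies
$$
\xi(t)=v_-t+x_-+y_-(t),\qquad |y_-(t)|+|\dot y_-(t)|\to0\quad(t\to-\infty). \tag{1.4}
$$
For this fact see Yajima [Y]; the standard argument is recalled in Subsection 4.3. We say that $(v_-,x_-)$ lies in the domain $\mathcal D(S)$ of the scattering map if this solution also satisfies
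$$
\xi(t)=v_+t+x_++y_+(t),\qquad |y_+(t)|+|\dot y_+(t)|\to0\quad(t\to+\infty) \tag{1.5}
$$
with $0<|v_+|<c$. The scattering data are then
$$
a_{sc}(v_-,x_-)=v_+-v_-,\qquad b_{sc}(v_-,x_-)=x_+-x_-. \tag{1.6}
$$

Oriented lines are parametrized by $T\mathbb S^{d-1}=\{(\theta,x)\in\mathbb S^{d-1}\times\mathbb R^d:\theta\cdot x=0\}$, and the X-ray transform of a function $\varphi$ is $P\varphi(\theta,x)=\int_{\mathbb R}\varphi(u\theta+x)\,du$. We also put
$$
I(\theta,x)=\int_{-\infty}^0\int_{-\infty}^\tau F(u\theta+x)\,du\,d\tau-\int_0^{+\infty}\int_\tau^{+\infty}F(u\theta+x)\,du\,d\tau .
$$

For a speed $s\in\,]0,c[$ we write
$$
\varepsilon=\sqrt{1-s^2/c^2}.
$$
Let $\tilde\beta=\max(\beta_1,\beta_2)$, $0<r\le1$ and $r<c/\sqrt2$. For $\sqrt2\,r<s<c$ set
$$
q=\frac s{\sqrt2}-r,\qquad R_0=1+\frac{|x|}{\sqrt2},\qquad \kappa=\Big(1+\frac{s^2}{4(c^2-s^2)}\Big)^{-1/2},
$$
$$
\mu(s)=\kappa\,\frac{2^{2\alpha+6}(1+3\tilde\beta/c)\,d^{5/2}\tilde\beta\,(q+1)^3}{r(\alpha-1)\,q^4R_0^{\alpha-1}}. \tag{1.7}
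$$
Both $\kappa$ and $(q+1)^3/q^4$ are strictly decreasing in $s$, and $\mu$ decreases from $+\infty$ to $0$ on $]\sqrt2\,r,c[$. Let $z=z(c,d,\tilde\beta,\alpha,|x|,r)$ be the point where $\mu=1$.

**Theorem 1.1.** *Assume (1.2). Let $(\theta,x)\in T\mathbb S^{d-1}$, $0<r\le1$ and $r<c/\sqrt2$. Then $(s\theta,x)\in\mathcal D(S)$ for $z<s<c$. The velocity component satisfies*
$$
\lim_{s\to c^-}\frac s\varepsilon\,a_{sc}(s\theta,x)=PF(\theta,x) \tag{1.8a}
$$
*and, for $z<s<c$,*
$$
\Big|PF(\theta,x)-\frac s\varepsilon\,a_{sc}(s\theta,x)\Big|\le\kappa\,\frac{2^{2\alpha+5}d^2\tilde\beta^2\,s\,(q+1)^2}{\alpha(\alpha-1)\,q^4R_0^{2\alpha-1}}. \tag{1.8b}
$$
*The configuration component satisfies*
$$
\lim_{s\to c^-}\frac{s^2}\varepsilon\,b_{sc}(s\theta,x)=I(\theta,x)+PV(\theta,x)\theta \tag{1.9a}
$$
*and, for $z<s<c$,*
$$
\Big|\frac{b_{sc}(s\theta,x)}\varepsilon-\frac{PV(\theta,x)\theta}{c^2}-\frac{I(\theta,x)}{s^2}\Big|\le\varepsilon\,\frac{2^{3\alpha+8}d^{7/2}(\beta_2+3\beta_1\beta_2/c)\beta_1\,(q+1)^3}{\big(1-\frac{3s^2}{4c^2}\big)\alpha(\alpha-1)^2\,q^6R_0^{2\alpha-2}}. \tag{1.9b}
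$$

This is Jollivet's theorem [Jo1, Theorem 1.1] in a slightly stronger form. In [Jo1], the estimate (1.8b) is subject to a further restriction $s\ge z_1$, and (1.9b) to $s\ge\max(z_1,z_2)$, for two more thresholds $z_1,z_2$. The right-hand side of (1.9b) there also contains a term $C\varepsilon$ with $C=C(c,d,\beta_0,\beta_1,\alpha,|x|)$. Thus we obtain the original statement with $C=0$.

For $d\ge2$ the transform $P$ can be inverted (see [Na], [No]), so (1.8a) recovers $F$ from $a_{sc}$ at high energies. By contrast, the limit (1.9a) vanishes for spherically symmetric potentials [Jo1, Proposition 1.1].

Results of this type go back to Novikov [No], who treated the nonrelativistic equation. Jollivet carried Novikov's method over to (1.1) in [Jo1], to electromagnetic fields in [Jo2], and to long range fields in [Jo4]. These three papers write the velocity as $g(p)=p/\sqrt{1+|p|^2/c^2}$ and prove contraction estimates, on the whole time axis, for an integral operator containing $g$. In [Jo1] this requires bounds for two derivatives of $g$. The leading term of $b_{sc}$ is then extracted from the first iterate by a separate series of Taylor expansions [Jo1, Theorem 3.2 and Section 6].

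Our proof needs neither these contraction estimates nor these expansions. It starts from the identity
$$
\dot\xi=\varepsilon p+\frac{\varepsilon}{c^2}V(\xi)\,\dot\xi , \tag{1.10}
$$
which holds along a trajectory of incoming speed $s$. The first term produces $PF$ and $I$, and the second produces $PV\theta$. We never solve (1.10) for $\dot\xi$, because the bound $|\dot\xi|<c$ already controls the second term.

Several ingredients are borrowed. Identity (1.10) is a rearrangement of the textbook relation $c^2p=(E-V)\dot\xi$ (see [LL]), which also underlies the relativistic Maupertuis principle [Jo3], [BDM]. Formula (2.4a) below is [Jo1, (5.40)], obtained there by equating the energies at $t=\pm\infty$. The comparison with a straight line, allowing a deflection of linear growth, follows [No], and the continuity argument is standard. What we add is the use of (1.10) at all finite times, which gives both the a priori estimate and the exact formula (2.4b).

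Section 2 contains the integral equation and the exact formulas. In Section 3 we state the small angle estimates from which Theorem 1.1 follows. Section 4 collects elementary facts, and Sections 5 and 6 contain the proofs.

## 2. An integral equation

Fix $(\theta,x)\in T\mathbb S^{d-1}$ and $0<s<c$. Let $\xi$ be the solution (1.4) with $(v_-,x_-)=(s\theta,x)$. We use the variable $u=st$, denote $d/du$ by a prime, and put
$$
X(u)=\xi(u/s),\qquad Y(u)=X(u)-u\theta-x,
$$
$$
f(u)=\frac\varepsilon{s^2}F(X(u)),\qquad h(u)=\frac\varepsilon{c^2}V(X(u))X'(u). \tag{2.1}
$$
Since $|X'|<c/s$ and $s<c$, we have
$$
|h(u)|\le\frac\varepsilon{s^2}|V(X(u))|. \tag{2.2}
$$

**Lemma 2.1.** *For all $u\in\mathbb R$,*
$$
Y'(u)=\int_{-\infty}^uf(\tau)\,d\tau+h(u),\qquad Y(u)=\int_{-\infty}^u\big[(u-\tau)f(\tau)+h(\tau)\big]\,d\tau. \tag{2.3}
$$

**Lemma 2.2.** *If $\liminf_{u\to+\infty}|X(u)|/u>0$, then $(s\theta,x)\in\mathcal D(S)$ and*
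$$
\frac s\varepsilon\,a_{sc}(s\theta,x)=\int_{\mathbb R}F(X(u))\,du, \tag{2.4a}
$$
$$
\frac1\varepsilon\,b_{sc}(s\theta,x)=\frac1{c^2}\int_{\mathbb R}V(X(u))X'(u)\,du-\frac1{s^2}\int_{\mathbb R}uF(X(u))\,du. \tag{2.4b}
$$

Both lemmas are proved in Section 5.

## 3. Small angle scattering

The leading terms in Theorem 1.1 are obtained by replacing $X(u)$ with $u\theta+x$ in (2.4). To measure the error, put
$$
R=1+|x|,\qquad \rho(u)=R+|u|,\qquad M=\min\Big(\sqrt d\,\beta_1,\frac{d\beta_2}\alpha\Big),\qquad L=2^{\alpha+2}d\beta_2,
$$
$$
\eta=\frac{2^{\alpha+3}M\,\varepsilon}{(\alpha-1)\,s^2R^\alpha}. \tag{3.1}
$$

**Theorem 3.1.** *Assume (1.2). Let $(\theta,x)\in T\mathbb S^{d-1}$ and $0<s<c$ be such that $\eta<1/5$. Then*
$$
|Y'(u)|\le\eta,\qquad |Y(u)|\le\eta\,\rho(u)\qquad(u\in\mathbb R). \tag{3.2}
$$
*Moreover, $(s\theta,x)\in\mathcal D(S)$ and*
$$
\Big|PF(\theta,x)-\frac s\varepsilon\,a_{sc}(s\theta,x)\Big|\le\frac{2L\eta}{\alpha R^\alpha}, \tag{3.3a}
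$$
$$
\Big|\frac{b_{sc}(s\theta,x)}\varepsilon-\frac{PV(\theta,x)\theta}{c^2}-\frac{I(\theta,x)}{s^2}\Big|\le\frac{4L\eta}{\alpha(\alpha-1)\,s^2R^{\alpha-1}}. \tag{3.3b}
$$

The proof is in Section 6. The hypothesis holds when $s$ is close to $c$, and also at any fixed speed when $|x|$ is large. In the latter regime the bounds (3.3) decay faster than (1.8b) and (1.9b) by one power of $|x|$.

## 4. Preliminaries for the proofs

*4.1 Inequalities for $V$ and $F$.*

**Lemma 4.1.** *Let $w=u\theta+x+y$ with $|y|\le\rho(u)/5$. Then $1+|w|\ge\rho(u)/2$ and*
$$
|V(w)|\le\frac{2^\alpha M}{\alpha\,\rho(u)^{\alpha}},\qquad |F(w)|\le\frac{2^{\alpha+1}M}{\rho(u)^{\alpha+1}},\qquad \|DF(w)\|\le\frac L{\rho(u)^{\alpha+2}}. \tag{4.1}
$$

*Proof.* By (1.2), on all of $\mathbb R^d$ we have
$$
|F(w)|\le\sqrt d\,\beta_1(1+|w|)^{-\alpha-1},\qquad \|DF(w)\|\le d\beta_2(1+|w|)^{-\alpha-2}.
$$
Integrating the second bound along a radial ray from $w$ to infinity gives $|F(w)|\le\frac{d\beta_2}{\alpha+1}(1+|w|)^{-\alpha-1}$. Hence $|F(w)|\le M(1+|w|)^{-\alpha-1}$, and one more such integration gives $|V(w)|\le\frac M\alpha(1+|w|)^{-\alpha}$.

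Since $\theta\cdot x=0$, we have $|u\theta+x|\ge(|u|+|x|)/\sqrt2$. For $w$ as in the lemma it follows that $1+|w|\ge\big(\frac1{\sqrt2}-\frac15\big)\rho(u)\ge\rho(u)/2$. This yields (4.1). ∎

*4.2 Three integrals.* Direct integration gives
$$
\int_{\mathbb R}\frac{du}{\rho^{\alpha+1}}=\frac2{\alpha R^\alpha},\qquad \int_{\mathbb R}\frac{|u|\,du}{\rho^{\alpha+1}}=\frac1\alpha\int_{\mathbb R}\frac{du}{\rho^{\alpha}}=\frac2{\alpha(\alpha-1)R^{\alpha-1}}. \tag{4.2}
$$

*4.3 About the solution (1.4).* Its existence and uniqueness are presupposed by the definition of the scattering data, and we recall the reason only for completeness. The map $g(p)=p/\sqrt{1+|p|^2/c^2}$ is $1$-Lipschitz, since $Dg$ is symmetric with eigenvalues in $]0,1]$. On $]-\infty,T]$, conditions (1.1) and (1.4) say that $y_-$ is a bounded continuous solution of
$$
y(t)=\int_{-\infty}^t\Big[g\Big(g^{-1}(v_-)+\int_{-\infty}^\tau F(v_-\sigma+x_-+y(\sigma))\,d\sigma\Big)-v_-\Big]d\tau .
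$$
On the closed unit ball of the supremum norm, the right-hand side has norm $O(|T|^{1-\alpha})$ and Lipschitz constant $O(|T|^{-\alpha})$ as $T\to-\infty$. So it has exactly one fixed point in this ball for every sufficiently negative $T$. Any $y_-$ as in (1.4) lies in the ball for $T$ negative enough. Finally, the solution extends uniquely to $\mathbb R$, because the system $\dot\xi=g(p)$, $\dot p=F(\xi)$ is globally Lipschitz.

## 5. Proofs of Lemmas 2.1 and 2.2

*Proof of Lemma 2.1.* Letting $t\to-\infty$ in (1.3) gives $E=c^2/\varepsilon$. By (1.1) and (1.3),
$$
p=\frac{E-V(\xi)}{c^2}\,\dot\xi=\Big(\frac1\varepsilon-\frac{V(\xi)}{c^2}\Big)\dot\xi ,
$$
which is (1.10). After division by $s$, identity (1.10) reads
$$
X'(u)=\frac\varepsilon s\,p(u/s)+h(u).
$$
The function $\frac\varepsilon s\,p(u/s)$ has derivative $f(u)$ and tends to $\theta$ as $u\to-\infty$. This proves the first formula in (2.3).

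By (1.2) and (1.4), as $u\to-\infty$ we have $f(u)=O(|u|^{-\alpha-1})$, $h(u)=O(|u|^{-\alpha})$ and $Y(u)\to0$. Integrating the first formula and applying Fubini's theorem gives the second. ∎

*Proof of Lemma 2.2.* Now $f(u)=O(|u|^{-\alpha-1})$ and $h(u)=O(|u|^{-\alpha})$ at both ends of $\mathbb R$. Hence (2.3) can be rewritten as
$$
Y(u)=u\int_{\mathbb R}f(\tau)\,d\tau+\int_{\mathbb R}\big[h(\tau)-\tau f(\tau)\big]d\tau-\int_u^{+\infty}\big[(u-\tau)f(\tau)+h(\tau)\big]d\tau .
$$
As $u\to+\infty$, the last integral is $O(u^{1-\alpha})$ and its derivative is $O(u^{-\alpha})$. Setting $u=st$, we obtain (1.5) with
$$
v_+-s\theta=s\int_{\mathbb R}f(\tau)\,d\tau,\qquad x_+-x=\int_{\mathbb R}\big[h(\tau)-\tau f(\tau)\big]d\tau .
$$
Letting $t\to+\infty$ in (1.3) shows that $|v_+|=s$, so $(s\theta,x)\in\mathcal D(S)$. By (2.1), the two formulas above are (2.4). ∎

## 6. Proofs of Theorems 3.1 and 1.1

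*Proof of Theorem 3.1.* Let $T$ be the supremum of those $u$ for which $|Y|\le\rho/5$ on $]-\infty,u]$. Since $Y\to0$ at $-\infty$ and $\rho\ge1$, we have $T>-\infty$. Put $N=2^\alpha M\varepsilon/s^2$, so that $\eta=8N/((\alpha-1)R^\alpha)$. By (2.1), (2.2) and (4.1),
$$
|f|\le2N\rho^{-\alpha-1},\qquad |h|\le\frac N\alpha\,\rho^{-\alpha}\qquad\text{on }]-\infty,T[.
$$
We insert these bounds into (2.3) and use $|u-\tau|\le|u|+|\tau|$ and (4.2). For $u<T$ this gives
$$
|Y'(u)|\le\frac{5N}{\alpha R^\alpha}\le\eta,\qquad |Y(u)|\le\frac{4N}{\alpha R^\alpha}\,|u|+\frac{6N}{\alpha(\alpha-1)R^\alpha}\,R\le\eta\,\rho(u).
$$
If $T$ were finite, continuity would give $|Y(T)|\le\eta\rho(T)<\rho(T)/5$. The inequality $|Y|\le\rho/5$ would then persist beyond $T$, a contradiction. So $T=+\infty$ and (3.2) holds.

By Lemma 4.1 we now have $1+|X(u)|\ge\rho(u)/2$ for all $u$, so Lemma 2.2 applies. The bounds (4.1) hold on the whole segment from $u\theta+x$ to $X(u)$. The mean value inequality and (3.2) therefore give
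$$
|F(X(u))-F(u\theta+x)|\le L\eta\,\rho^{-\alpha-1} \tag{6.1}
$$
and
$$
\begin{aligned}
|V(X(u))X'(u)-V(u\theta+x)\theta|&\le|V(X(u))|\,|Y'(u)|+|V(X(u))-V(u\theta+x)|\\
&\le\Big(\frac1\alpha+2\Big)2^\alpha M\eta\,\rho^{-\alpha}\le\frac{L\eta}\alpha\,\rho^{-\alpha}.
\end{aligned} \tag{6.2}
$$
The last step uses $M\le d\beta_2/\alpha$.

Estimate (3.3a) follows from (2.4a), (6.1) and (4.2). For (3.3b), note that $I(\theta,x)=-\int_{\mathbb R}uF(u\theta+x)\,du$ by Fubini's theorem. By (2.4b), (6.1), (6.2) and (4.2), the left-hand side of (3.3b) is at most
$$
\frac{L\eta}{\alpha c^2}\int_{\mathbb R}\frac{du}{\rho^\alpha}+\frac{L\eta}{s^2}\int_{\mathbb R}\frac{|u|\,du}{\rho^{\alpha+1}}=\Big(\frac1{c^2}+\frac1{s^2}\Big)\frac{2L\eta}{\alpha(\alpha-1)R^{\alpha-1}}.
$$
Since $s<c$, this proves (3.3b). ∎

*Proof of Theorem 1.1.* It remains to compare constants. Let $z<s<c$, so that $\mu(s)<1$. We have $1\le R_0\le R$. We also have $\kappa\ge\varepsilon$, because $\varepsilon^{-2}=1+s^2/(c^2-s^2)$. From $0<q<s$, $(q+1)^2\ge2q$ and $(q+1)^3\ge q^2$ we get
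$$
\frac{(q+1)^3}{q^4}\ge\frac1{s^2},\qquad \frac{s(q+1)^2}{q^4}\ge\frac2{s^2},\qquad \frac{(q+1)^3}{q^6}\ge\frac1{s^4}. \tag{6.3}
$$
The first of these inequalities, together with $r\le1$ and $M\le\sqrt d\,\tilde\beta$, yields
$$
1>\mu(s)\ge\frac{2^{2\alpha+6}M\varepsilon}{(\alpha-1)s^2R^\alpha}=2^{\alpha+3}\eta .
$$
Hence $\eta<1/16$, and Theorem 3.1 applies.

Since $M\le\sqrt d\,\beta_1$, the right-hand sides of (3.3a) and (3.3b) are at most
$$
\frac{2^{2\alpha+6}d^{3/2}\beta_1\beta_2\,\varepsilon}{\alpha(\alpha-1)\,s^2R^{2\alpha}}\qquad\text{and}\qquad\frac{2^{2\alpha+7}d^{3/2}\beta_1\beta_2\,\varepsilon}{\alpha(\alpha-1)^2\,s^4R^{2\alpha-1}}, \tag{6.4}
$$
respectively. By the other two inequalities in (6.3), the right-hand sides of (1.8b) and (1.9b) are at least
$$
\frac{2^{2\alpha+6}d^2\tilde\beta^2\,\varepsilon}{\alpha(\alpha-1)\,s^2R^{2\alpha-1}}\qquad\text{and}\qquad\frac{2^{3\alpha+8}d^{7/2}\beta_1\beta_2\,\varepsilon}{\alpha(\alpha-1)^2\,s^4R^{2\alpha-2}}. \tag{6.5}
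$$
Each quantity in (6.4) is bounded by the corresponding one in (6.5). This proves (1.8b) and (1.9b).

Finally, as $s\to c^-$ we have $\varepsilon\to0$, $\kappa\to0$ and $q\to c/\sqrt2-r>0$. So (1.8b) gives (1.8a), and (1.9b) multiplied by $s^2$ gives (1.9a). ∎

## References

[BDM] Boscaggin, A., Dambrosio, W., Muñoz-Hernández, E.: A Maupertuis-type principle in relativistic mechanics and applications. Calc. Var. Partial Differential Equations **62**, 95 (2023)

[Jo1] Jollivet, A.: On inverse scattering for the multidimensional relativistic Newton equation at high energies. arXiv:math-ph/0502040 (2005)

[Jo2] Jollivet, A.: On inverse scattering in electromagnetic field in classical relativistic mechanics at high energies. arXiv:math-ph/0506008 (2005)

[Jo3] Jollivet, A.: On inverse problems for the multidimensional relativistic Newton equation at fixed energy. arXiv:math-ph/0607003 (2006)

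[Jo4] Jollivet, A.: On inverse scattering at high energies for the multidimensional relativistic Newton equation in a long range electromagnetic field. arXiv:1401.0182 (2014)

[LL] Landau, L.D., Lifshitz, E.M.: *The Classical Theory of Fields*. New York: Pergamon Press, 1971

[Na] Natterer, F.: *The Mathematics of Computerized Tomography*. Stuttgart: Teubner and Chichester: Wiley, 1986

[No] Novikov, R.G.: Small angle scattering and X-ray transform in classical mechanics. Ark. Mat. **37**, 141–169 (1999)

[Y] Yajima, K.: Classical scattering for relativistic particles. J. Fac. Sci. Univ. Tokyo, Sect. IA **29**, 599–611 (1982)
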